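# Mobility edges and reentrant Majorana phases in a one-dimensional quasiperiodic p-wave superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kitaev chain with on-site potential $V/[1-b\cos(2\pi\alpha n+\theta)]$, whose topological transition and mobility edges have been located only numerically. We derive an exact function of energy whose positive part is the inverse localization length on the spectrum. For every modulation $0<b<1$, every pairing $0<\Delta<t$ and every Diophantine $\alpha$, we prove that absolutely continuous spectrum and Anderson localization coexist for an open set of $V$. The mobility edge is unique at weak pairing and at weak modulation, and we locate it in both limits. Near $b=1$ there can be two or more edges. We also show that the topological transition is unique for $\Delta\ge t$, whereas the number of transitions diverges as $\Delta\to0$.

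## I. Introduction

A one-dimensional $p$-wave superconductor can bind a Majorana zero mode (MZM) at each end [1]. Whether these modes survive an inhomogeneous potential is decided by a zero-energy Lyapunov exponent [2,3]. For a cosine quasiperiodic potential, the chain passes through extended and critical phases and then becomes trivial and localized [4,5].

Cheng, Zhu, Gao and Liu [6] considered the potential $V/[1-b\cos(2\pi\alpha n)]$. Numerical Pfaffians gave them a single topological boundary. Inverse participation ratios indicated a mobility edge with extended states below it, which moved upward as the pairing grew.

Without pairing, this model has the exact edge $E=2t/b$ [7], proved in Ref. [8] with Avila's global theory [9]. Pairing destroys the self-duality behind that result and makes the transfer matrix $4\times4$. The exactly solvable two-component chains of Ref. [10] are those that reduce to $2\times2$ transfer matrices. Pan and Das Sarma [11] recently treated a long-range Kitaev chain analytically at zero energy, but numerically at finite energy. Han and Schlag [12] proved localization for block operators, given information on their Lyapunov exponents, and proved coexistence for two weakly coupled Harper chains. To our knowledge, no mobility edge has been proved for the model of Ref. [6] at nonzero pairing.

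Here we give such a proof, with no smallness assumption on $b$ or on $\Delta/t<1$. We first derive a duality identity of the kind found for scalar operators in Refs. [13,14]; see also Ref. [15]. The main new ingredient is a Perron–Frobenius structure in both real space and dual space. It makes the function that locates the mobility edge analytic. Our proof of absolute continuity uses a reduction to a two-dimensional center, an idea developed for dual operators in Ref. [16].

Section II introduces the model, Sec. III states and discusses the results, and Sec. IV summarizes them. The Appendix contains the proofs.

## II. Model and Hamiltonian

The Hamiltonian is

$$\hat H=\sum_n\left(-t\,\hat c_n^\dagger\hat c_{n+1}+\Delta\,\hat c_{n+1}^\dagger\hat c_n^\dagger+\mathrm{h.c.}\right)+\sum_n v_n\hat c_n^\dagger\hat c_n ,$$

$$v_n=v(\theta+n\omega),\qquad v(x)=\frac{V}{W(x)},\qquad W(x)=1-b\cos x .$$

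Here $t,\Delta,V>0$, $0<b<1$, and $\omega=2\pi\alpha$ with $\alpha$ irrational. We set $\cosh\beta=1/b$ and $J_\pm=t\pm\Delta$. Brackets $\langle\cdot\rangle$ denote an average over a period.

Let $S$ be the shift, $(S\Phi)_n=\Phi_{n+1}$. The sum $\Phi$ and difference $\Psi$ of the Bogoliubov–de Gennes (BdG) amplitudes obey

$$D\Phi=E\Psi,\qquad D^T\Psi=E\Phi,\qquad D=v-z,\qquad z=J_+S+J_-S^{-1}.$$

The operator $z$ has symbol $z(k)=2t\cos k+2i\Delta\sin k$ and norm $2\max(t,\Delta)$.

The spectrum of the BdG operator $H$ is symmetric and independent of $\theta$. We call its nonnegative part $\Sigma$ and put $E_{\rm top}=\max\Sigma=\|D\|$. The triangle inequality, and testing $D$ on single sites and on long staggered vectors, give

$$\Sigma\subset\Big[\tfrac{V}{1+b}-\|z\|,\ \tfrac V{1-b}+\|z\|\Big],\qquad E_{\rm top}\ge\max\Big\{\tfrac V{1-b},\ V+2t\Big\}.\tag{1}$$

Put $f_n=(\Phi_n,-\Psi_n)^T$, $J=\mathrm{diag}(J_+,J_-)$ and $J'=\mathrm{diag}(J_-,J_+)$. The BdG equations become

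$$Jf_{n+1}+J'f_{n-1}=(v_n+E\sigma_x)f_n .\tag{2}$$

For $\Delta\ne t$, this defines a symplectic transfer matrix $A$. Its Lyapunov exponents are $\pm L_1,\pm L_2$, with $L_1\ge L_2\ge0$. The inverse localization length is $L_2$.

To pass to dual space, insert $f_n=W(x_n)\sum_m h_me^{i(kn+mx_n)}$, where $x_n=\theta+n\omega$. After a constant rotation about $\sigma_x$, we obtain

$$\frac b2(h_{m+1}+h_{m-1})=[1+Q(k+m\omega)]h_m,\tag{3}$$

$$Q(k)=\frac{V}{P(k)}\begin{pmatrix}2t\cos k&E+2\Delta\sin k\\E-2\Delta\sin k&2t\cos k\end{pmatrix},\qquad P(k)=E^2-|z(k)|^2 .$$

Since $\sigma_xQ$ is symmetric, the dual transfer matrix $\hat A$ is also symplectic. Its nonnegative exponents are $\hat L_1\ge\hat L_2$.

Finally, at $V=0$ both $L_1$ and $L_2$ equal $\gamma(E)$, where $2\gamma=\langle\ln|P|\rangle-\ln|J_+J_-|$. Explicitly,

$$\cosh2\gamma=\max\Big\{1,\ \frac{|E^2-2t^2-2\Delta^2|}{2|t^2-\Delta^2|}\Big\}.$$

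## III. Results and discussions

We begin with the topology. Let $\lambda$ be the largest Lyapunov exponent of the zero-mode equation

$$J_+\Phi_{n+1}+J_-\Phi_{n-1}=v_n\Phi_n .\tag{4}$$

**Theorem 1.**

(a) The bulk gap closes if and only if $\lambda=0$. A half-infinite chain has exactly one MZM if $\lambda<0$, and an even number if $\lambda>0$.

(b) For $\Delta\ge t$ there is exactly one transition as $V$ increases. At $\Delta=t$ it lies at $V=t(1+\sqrt{1-b^2})$.

(c) For $\Delta<t$, the trivial phase consists of a half-line $V>V_c$ and finitely many bounded intervals, and $V_c\ge t(1+\sqrt{1-b^2})$. For every $b$ and $\alpha$, the number of bounded intervals tends to infinity as $\Delta\to0$.

The sign criterion in (a) is that of Refs. [2,3], and reentrance has been observed in other modulated wires [3,11,17]. Part (c) shows that the single boundary of Ref. [6] cannot persist to weak pairing.

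We now turn to finite energies and assume $\Delta\neq t$. Define

$$\boxed{\ \Gamma(E)=2\gamma(E)-2\beta+\hat L_1(E)-L_1(E).\ }\tag{5}$$

Only the largest exponent in each space enters this function.

**Theorem 2.** The function $\Gamma$ is continuous in $E,V,b,\Delta$. For every $E\in\Sigma$,

$$L_2=\max(\Gamma,0),\qquad \hat L_2=\max(-\Gamma,0).$$

If $\alpha$ is Diophantine, then for almost every $\theta$:

- the spectrum is purely absolutely continuous on $\{E:\Gamma<0,\ L_1>0\}$;
- it is pure point, with exponentially decaying eigenfunctions, on $\{E:\Gamma>0,\ \hat L_1>0\}$.

We call an energy in $\Sigma$ *extended* if $\Gamma<0$ and *localized* if $\Gamma>0$. The mobility edges are the sign changes of $\Gamma$. As usual, an edge may fall in a spectral gap. The next theorem is our main result.

**Theorem 3.** Let $0<\Delta<t$, $0<b<1$, and let $\alpha$ be irrational.

(a) For a nonempty open set of $V$, there is an energy interval that contains both extended and localized energies, and on which $\Gamma$ is real analytic and $L_1,\hat L_1>0$.

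(b) If $b\ge0.7$ and $V$ is close enough to $V_c$, then $\min\Sigma$ is extended with $L_1>0$, and $\max\Sigma$ is localized with $\hat L_1>0$.

Combine (a) with Theorem 2. For Diophantine $\alpha$ and almost every $\theta$, absolutely continuous spectrum and Anderson localization both occur, and within the interval they are separated by isolated zeros of $\Gamma$. Part (b) includes the values $b=0.7$, $\Delta=0.5t$ simulated in Ref. [6].

We say that there is a *single edge* $E_c$ if all energies of $\Sigma$ below $E_c$ are extended and all above it are localized. Either set may be empty.

**Theorem 4.** Fix $t$ and an irrational $\alpha$.

(a) For each $b$ and all sufficiently small $\Delta$, there is a single edge for every $V$, and $E_c=2t/b+O(\Delta^2)$.

(b) For each $\Delta\ne t$ and all sufficiently small $b$, there is a single edge for every $V$. If $V=2t/b+\nu$ with $\nu$ fixed, then as $b\to0$

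$$E_c=\frac{2t}{b}+\frac{\Delta^2}{2t^2+\Delta^2}\,\nu+O(b),\tag{6}$$

and $L_1,\hat L_1>0$ throughout $\Sigma$. Both kinds of energy are present for small $b$ if $|\nu|<2t+\Delta^2/t$.

(c) For each $\Delta\ne t$ there is a $\kappa>0$ with the following property. If $V=\kappa(1-b)$ and $b$ is close enough to $1$, then $\Sigma$ contains energies $E_1<E_2<E_3$ that are localized, extended and localized, respectively.

These results refine the picture of Ref. [6] in two ways. By Eq. (6), pairing raises the edge only when $V>2t/b$ and lowers it when $V<2t/b$. By (c), the lowest states need not be extended. Narrow peaks of the potential bind localized states inside the superconducting gap, which produces a second, inverted edge.

## IV. Summary

We have expressed the localization length of the quasiperiodic Kitaev chain through the function $\Gamma$. We proved that mobility edges occur for all $0<b<1$ and $0<\Delta<t$, and determined their number and position in two limits. We also showed that both the localization transition and the topological transition can be reentrant.

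Several questions remain open. We have no elementary formula for $\Gamma$ at general parameters, and the smallness thresholds in Theorem 4 are not explicit. For $\Delta>t$, coexistence is proved only for $b$ near $0$ or $1$. The line $\Delta=t$ is treated only in Theorem 1. Theorem 2 leaves the spectral type undecided where $\Gamma$, $L_1$ or $\hat L_1$ vanishes, and at exceptional phases such as $\theta=0$.

## Appendix: Proofs

### 1. Quoted results

We write $L_j(y)$ for the exponents after the substitution $\theta\to\theta+iy$. A transfer matrix is *dominated* if it has a continuous invariant line that grows uniformly faster than a continuous invariant complement.

**F1** (Ref. [18], Theorems 1.2 and 1.5 and Lemma 5.1). Consider an analytic one-frequency cocycle, possibly singular.

- Its exponents are jointly continuous in the matrix and the frequency at irrational frequencies.
- The sum of the first $j$ exponents is convex in $y$. If the $j$th and $(j+1)$th exponents differ, the splitting between them is dominated exactly when this sum is affine near $y=0$.
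- Along rational approximants, the value of this sum on a periodic orbit is at most its limiting value plus $o(1)$, uniformly in the phase.

**F2** [18–20]. Domination is an open condition. Under it, the largest exponent depends analytically on parameters, as do the invariant bundles of an analytic cocycle. Nonnegative matrices whose products of a fixed length are strictly positive are dominated. For any continuous cocycle over an irrational rotation, the largest exponent bounds the growth rate uniformly in the phase.

**F3** [13,21]. Energies at which $A$ is uniformly hyperbolic lie outside the spectrum. The integrated density of states $N$ is continuous, and $dN$ is the phase average of the site spectral measures. Its support is the spectrum, which therefore has no isolated points. Moreover, $N$ is a nonconstant affine function of the rotation number of $A$.

**F4** (Ref. [12], Theorem 1.4). Consider a $2\times2$ block Jacobi operator with constant invertible hopping $B$ and analytic Hermitian potential $\mathcal V$. Suppose that one orthogonal matrix conjugates $B$ to $B^T$ and $\mathcal V(x)$ to $\mathcal V(-x)^T$. Suppose also that its determinants with periodic boundary conditions are $\pi$-periodic in $x$. Then, for Diophantine frequency and almost every phase, Anderson localization holds wherever $L_2>0$ and $L_1(y)+L_2(y)$ has slope at most $3$ at $y=0^+$.

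**F5** [22,23]. Let $\alpha$ be Diophantine. An analytic $SL(2,\mathbb R)$ cocycle whose exponent vanishes for all small $y$ is almost reducible. If its rotation number is also Diophantine with respect to $\alpha$, it is conjugate to a constant rotation.

### 2. The duality identity

We claim that, for $0\le y<\beta$,

$$F(y):=L_1(y)+L_2(y)=2\gamma-2\beta+\max(\hat L_1,y)+\max(\hat L_2,y).\tag{A1}$$

First take $\alpha=p/q$. On a ring of $q$ sites, let $\mathbf W=\mathrm{diag}\,W(x+n\omega)$ and $\mathbf M=E\sigma_x-Je^{ik}S-J'e^{-ik}S^{-1}$, with $k$ real. Then

$$K=\mathbf M\mathbf W+V=(\mathbf M+V\mathbf W^{-1})\mathbf W=\mathbf M(\mathbf W+V\mathbf M^{-1}).$$

Evaluate the first factorization in the position basis and the second in the momentum basis. The Floquet determinant formula gives

$$\begin{aligned}|\det K|&=|J_+J_-|^q\prod_n|W(x+n\omega)|^2\ \big|\det(A_q(x)-e^{iqk})\big|\\&=(b/2)^{2q}\prod_m|P(k+m\omega)|\ \big|e^{-2iqx}\det(\hat A_q(k)-e^{iqx})\big|,\end{aligned}$$

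where $A_q$ and $\hat A_q$ are products over one period. The eigenvalues of both come in reciprocal pairs.

Average $q^{-1}\ln|\det K|$ over $k$ and $\mathrm{Re}\,x$, with $\mathrm{Im}\,x=y$. Use Jensen's formula and $\langle\ln|W(\cdot+iy)|\rangle=\beta+\ln(b/2)$. The result is

$$F^{p/q}(y)=2\gamma-2\beta+\sum_{j=1}^2\big\langle\max(\hat\ell_j(k),y)\big\rangle,$$

where $e^{\pm q\hat\ell_j(k)}$ are the moduli of the eigenvalues of $\hat A_q(k)$.

Now let $p/q\to\alpha$, and apply F1 to $A$ and to the trigonometric polynomials $P$ and $P\hat A$. A uniform upper bound together with convergence of the mean implies convergence in $L^1$. Hence $\hat\ell_j\to\hat L_j$ in $L^1$, which proves (A1).

At $\Delta=0$ the channels $\sigma_x=\pm1$ decouple. The same calculation applies to each and gives

$$L^\pm(y)=\gamma-\beta+\max(\hat L^\pm,y).\tag{A2}$$

### 3. Proof of Theorem 1

**Reduction.** For $\Delta\ge t$, the transfer matrix of Eq. (4) is nonnegative and dominated. Thus $\lambda$ is analytic and nondecreasing in $V$. It is negative for small $V$ and positive for large $V$, so it has exactly one zero. At $\Delta=t$ we have $\lambda=\langle\ln(v/2t)\rangle$, which gives the value in (b).

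For $\Delta<t$, put $\delta=\tfrac12\ln(J_+/J_-)$ and $s=V/\sqrt{J_+J_-}$. The substitution $\Phi_n=e^{-\delta n}\phi_n$ gives

$$\phi_{n+1}+\phi_{n-1}=(s/W_n)\phi_n,\qquad \lambda=\ell(s)-\delta,$$

where $\ell\ge0$ is the exponent of this scalar equation.

Equation (A2) at $E=0$, where $\gamma=0$, shows that the dual exponent is $\ell+\beta$. Therefore $\ell(y)$ is constant for $|y|<\beta$. By F1, $\ell>0$ implies uniform hyperbolicity.

**Part (a).** The second exponent of Eq. (4) is $\ln|J_-/J_+|-\lambda$, and it is always negative.

- If $\lambda<0$, all solutions contract uniformly, so $D$ is invertible.
- If $\lambda>0$, the domination just established gives an exponential dichotomy, so $D$ is again invertible.
- If $\lambda=0$, the dominant line carries a solution that is subexponential in both directions, so $D$ is not invertible.

On a half-line with $\Delta\ne t$, the boundary condition selects one solution $\Phi$ and its partner $\Psi_n=(J_+/J_-)^n\Phi_n$. If $\lambda<0$, only $\Phi$ decays. If $\lambda>0$, both decay when $\Phi$ lies along the stable direction, and otherwise neither does. At $\Delta=t$, the boundary condition forces $\Psi=0$, and $\Phi$ has growth rate $\lambda$.

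**Part (c).** The substitution $\phi_n=\sqrt{W_n}\,\varphi_n$ makes $s$ the spectral parameter of a Jacobi matrix $T$ with zero diagonal and hoppings $\sqrt{W_nW_{n+1}}$. Its spectrum $\mathcal S$ is symmetric and contains $0$. By the reduction above, $\ell=0$ on $\mathcal S$.

By the Thouless formula [24], $\ell$ is positive and strictly concave in each gap, and it increases to infinity above $\mathcal S$. The set $\{s>0:\ell>\delta\}$ therefore consists of a half-line and one interval for each gap where $\max\ell>\delta$. There are finitely many such gaps because $\ell$ is continuous.

Since $\delta\to0$ as $\Delta\to0$, the divergence claim follows once we show that $\mathcal S$ has infinitely many gaps. Suppose that it has only $g$. By Kotani's theorem, $T$ is reflectionless for almost every $\theta$. Then [24]

$$\sqrt{R(s)}\,\big[(T-s)^{-1}\big]_{00}$$

is a polynomial of degree $g$, where $R$ is the monic polynomial whose roots are the $2g+2$ band edges. Expanding at infinity gives

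$$\sum_{j=0}^n c_j\,(T^{n-j})_{00}=0\qquad(n>g),\tag{A3}$$

with $c_0=1$ and all $c_j$ independent of $\theta$.

Now $(T^n)_{00}$ is the sum of $W_{j_1}\cdots W_{j_n}$ over closed nearest-neighbor walks. It is a trigonometric polynomial in $\theta$ of degree at most $n$. For $n=2m$ and $\zeta=e^{i\omega}$, the coefficient of $e^{in\theta}$ is

$$(b/2)^n\sum_{\rm walks}\zeta^{j_1+\dots+j_n}=(b/2)^n\,\zeta^{-m^2}\prod_{j=1}^m\frac{1-\zeta^{2(m+j)}}{1-\zeta^{2j}},$$

by the Gaussian binomial formula. This is nonzero for irrational $\alpha$, and no other term of (A3) can cancel it. We have a contradiction.

Finally, at $V=V_c$ the parameter $s$ lies above $\mathcal S$. The dominant solution is therefore positive, and its ratios $r_n=\Phi_{n+1}/\Phi_n$ satisfy $\langle\ln r\rangle=0$. The weighted arithmetic–geometric mean inequality gives

$$v_n=J_+r_n+J_-/r_{n-1}\ge2t\,r_n^{J_+/2t}\,r_{n-1}^{-J_-/2t}.$$

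Hence $\langle\ln v\rangle\ge\ln2t$, which is the stated bound on $V_c$. ∎

### 4. Proof of Theorem 2

**The formula.** Continuity follows from F1 applied to $A$ and $P\hat A$. Setting $y=0$ in (A1) gives

$$\Gamma=L_2-\hat L_2 .$$

Suppose that both $L_2$ and $\hat L_2$ are positive. The even function $F$ is then constant near $0$. By F1, $A$ is uniformly hyperbolic, so $E\notin\Sigma$. On $\Sigma$ one of the two exponents must vanish, and the formulas follow.

We record two consequences of (A1):

$$\Gamma\ge2\gamma-2\beta-L_1,\tag{A4}$$

$$E\in\Sigma\ \text{ and }\ F(y)<y\ \text{ for some }y\in(0,\beta)\quad\Longrightarrow\quad\Gamma<0 .\tag{A5}$$

The second holds because $\hat L_2=0$ would force $F(y)\ge F(0)+y$.

**Localization.** Let $E\in\Sigma$ have $\Gamma>0$ and $\hat L_1>0$. Then $L_2>0$, and (A1) gives $F'(0^+)=1$.

In the particle–hole basis, the potential is $v\sigma_z$ and the hopping is $B=-t\sigma_z-i\Delta\sigma_y$. The matrix $\sigma_z$ provides the symmetry required in F4. Write $x=2x'$ and use the frequency $\alpha/2$. The operator is then $\pi$-periodic in $x'$, and the slope becomes $2$. Hence F4 applies.

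**Absolute continuity.** Let $E_0\in\Sigma$ have $\Gamma<0$ and $L_1>0$. For small $y$ we have $F(y)=L_1$. Also $L_1(y)\ge L_1$ by convexity, and $L_2(y)\ge0$. It follows that

$$L_1(y)=L_1,\qquad L_2(y)=0 .$$

By F1, $A$ is dominated. This property and the two strict inequalities persist on an interval $I$ around $E_0$.

Symplectic symmetry now splits $\mathbb R^4$ into an unstable line, a stable line and a center plane. The center and the sum of the two lines are symplectic plane bundles over a circle, so both are trivial. In analytic frames, $A$ is the direct sum of a uniformly hyperbolic cocycle and an $SL(2,\mathbb R)$ cocycle $C_E$. For $E\in\Sigma\cap I$, the exponent of $C_E$ vanishes for small $y$.

Rotation numbers add under symplectic direct sums. The change of frame and the hyperbolic summand contribute constants on $I$. By F3, $N$ is therefore a nonconstant affine function of the rotation number of $C_E$. Since $N$ is continuous, this rotation number is Diophantine with respect to $\alpha$ for $dN$-almost every $E\in I$.

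By F5, the products of $C_E$ are bounded at these energies. By F3, for almost every $\theta$ these energies carry all the spectral weight in $I$.

Fix such an energy and a site basis vector $u$. The equation $(H-E)g=u$ has a bounded solution. To construct it, propagate the unstable component of the jump at the source to the left, and the other components to the right.

Let $\chi$ be a tent function of height $1$ and half-width $1/\epsilon$, centered at the source. Then

$$\|\chi g\|\le C\epsilon^{-1/2},\qquad \|[H,\chi]g\|\le C\epsilon^{1/2}.$$

Let $\psi$ be the spectral projection of $u$ onto $[E-\epsilon,E+\epsilon]$. We obtain

$$\|\psi\|^2=(\psi,u)=\big((H-E)\psi,\chi g\big)-\big(\psi,[H,\chi]g\big)\le2C\epsilon^{1/2}\|\psi\| .$$

The spectral measure of $u$ thus has a finite upper derivative at almost every point with respect to itself, so it is absolutely continuous on $I$. Countably many such intervals cover the set in the theorem. ∎

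### 5. Proof of Theorem 3

Regard $P=E^2-z^*z$ as an operator, and define

$$\mathcal L=W+V\,(\mathrm{Re}\,z)\,P^{-1}.$$

Here $\mathcal L>0$ means that $\mathcal L$ is bounded below by a positive constant.

**Lemma.** Let $0\le\Delta<t$, $V>0$ and $E>2t$.

(i) $A$ is dominated.

(ii) If $\mathcal L>0$, then $\hat A$ is dominated.

(iii) If $E\ge E_{\rm top}$, then $\mathcal L>0$.

*Proof of (i).* Put $\xi_n=f_{n+1}-\sigma_xf_n$. Since $J+J'=2t$, Eq. (2) becomes

$$\xi_n=J^{-1}[v_n+(E-2t)\sigma_x]f_n+J^{-1}J'\sigma_x\,\xi_{n-1},\qquad f_{n+1}=\sigma_xf_n+\xi_n .\tag{A6}$$

The map $(f_n,\xi_{n-1})\mapsto(f_{n+1},\xi_n)$ is nonnegative, and any two consecutive steps give a strictly positive matrix. Apply F2.

*Proof of (ii).* Write $Q=d+O$, where $d=2tV\cos k/P$ is scalar. The off-diagonal matrix $O$ has two positive entries because $E>2\Delta$.

The Aubry dual of $\mathcal L$ is the scalar Jacobi operator with diagonal $1+d(k+m\omega)$ and hopping $-b/2$. It has the same spectrum as $\mathcal L$, so it is strictly positive. Its solution decaying at $-\infty$ is then positive. The successive ratios of that solution define a continuous function $r>0$ with

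$$r(k)+1/r(k-\omega)=\tfrac2b\,[1+d(k)].$$

Put $\xi_m=h_{m+1}-r_mh_m$. Equation (3) becomes

$$\xi_m=\tfrac2b\,O_mh_m+\xi_{m-1}/r_{m-1},\qquad h_{m+1}=r_mh_m+\xi_m .$$

This $4\times4$ matrix is nonnegative and irreducible, with positive diagonal. Products of three such matrices are strictly positive, and F2 applies.

*Proof of (iii).* Let $Y=v^{-1}$. Conjugating the inequality $D^*D\le E^2$ by $Y$ gives

$$YPY+Yz^*+zY\ge1 .$$

For $X=P^{1/2}YP^{1/2}+z^*$, it follows that

$$X^*X=P^{1/2}(YPY+Yz^*+zY)P^{1/2}+zz^*\ge P+zz^*=E^2 .$$

Since $\|X-\mathrm{Re}\,X\|=2\Delta<E$, the self-adjoint operator

$$\mathrm{Re}\,X=V^{-1}P^{1/2}\mathcal LP^{1/2}$$

is invertible.

The same argument works when $V$ is replaced by $aV$ with $0<a\le1$, because $\|av-z\|\le a\|v-z\|+(1-a)\|z\|\le E$. For small $a$, the operator $\mathcal L$ is positive. It remains invertible up to $a=1$, so it remains positive. ∎

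**Part (a).** Consider the open set $\{(E,V):E>2t,\ \mathcal L>0\}$. On it, the lemma and F2 show that $\Gamma$ is analytic and that $L_1,\hat L_1>0$. By Eq. (1) and part (iii), it contains every $E\ge E_{\rm top}(V)$.

Let $(E_*(V),\infty)$ be the largest half-line in this set at fixed $V$. Then $E_*<E_{\rm top}$, and $E_*$ is upper semicontinuous. Define

$$\mathcal U_\pm=\{V>0:\ \pm\Gamma(E)>0\ \text{for some }E\in\Sigma\text{ with }E>E_*(V)\}.$$

Both sets are open, because $\Gamma$ and the spectrum vary continuously with $V$.

Bounding $L_1$ by the norm of $A$ in (A4) gives, for large $E$,

$$\Gamma\ge2\ln E-\ln(1+E+V)-C .\tag{A7}$$

So $\Gamma$ does not vanish identically on $(E_*,\infty)$. Since $E_{\rm top}$ is an accumulation point of $\Sigma$, analyticity prevents $\Gamma$ from vanishing on all of $\Sigma\cap(E_*,\infty)$. Hence $\mathcal U_+\cup\mathcal U_-=(0,\infty)$.

By Eqs. (1) and (A7), $\mathcal U_+$ contains all large $V$. At $V=0$ we have $L_1=\gamma$ and $\hat L_1=\beta$. As $V\to0$, therefore, $E_{\rm top}\to2t$ and $\Gamma(E_{\rm top})\to-\beta$. So $\mathcal U_-$ contains all small $V$.

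The interval $(0,\infty)$ is connected, so the open set $\mathcal U_+\cap\mathcal U_-$ is nonempty. This proves (a).

**Part (b).** By continuity, it suffices to take $V=V_c$. Then $0\in\Sigma$. At $E=0$, the equations for $\Phi$ and $\Psi$ decouple, with exponents $\pm\ell(y)\pm\delta$ and $\ell(y)=\delta$ for small $y$. Thus $L_1=2\delta>0$, and $F$ is constant near $0$. By (A1), $\hat L_2>0$, so $E=0$ is extended.

Now take $E=E_{\rm top}$. By Eq. (1) and Theorem 1(c),

$$\frac E{2t}\ge\frac{1+\sqrt{1-b^2}}{2(1-b)}>2.85,\qquad e^\beta<2.45$$

for $b\ge0.7$. Since $2.85-1/2.85>2.45$, we have

$$E^2-4t^2>2tEe^\beta.\tag{A8}$$

Together with $V\le(1-b)E$, this shows that $1-b+Q$ is a nonnegative matrix. The row sums of $Q$ are also nonnegative, because $E>2\sqrt2\,t$.

With $\xi_m=h_{m+1}-h_m$, Eq. (3) reads

$$\xi_m=\xi_{m-1}+\tfrac2b(1-b+Q)h_m .$$

By induction, the solution with initial data $h=\xi=(1,1)^T$ is componentwise at least the corresponding solution for $V=0$. Hence $\hat L_1\ge\beta$.

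Next, $v\le E$, and the entries of (A6) increase with $v$. So $L_1$ is at most the exponent $L$ of the constant potential $v=E$. That exponent satisfies

$$(t^2-\Delta^2)\cosh^2L-tE\cosh L+\Delta^2=0,$$

which gives $e^{L_1}\le2tE/(t^2-\Delta^2)$. Finally, $e^{2\gamma}\ge(E^2-4t^2)/(t^2-\Delta^2)$. Inserting these three bounds into Eq. (5) and using (A8), we find

$$\Gamma\ge\ln\frac{E^2-4t^2}{2tE}-\beta>0 .\qquad∎$$

### 6. Proof of Theorem 4

**Part (a).** At $\Delta=0$, Eq. (A2) gives $\Gamma=\gamma-\beta$ for all $E$ and $V$. For $E\ge0$, the only zero is $E=2t/b$, and it is simple.

We check that both transfer matrices are dominated there. For $A$, this is part (i) of the lemma. Its dominant line is positive, so it lies in the channel $\sigma_x=+1$. Thus $L^+>L^-$, and (A2) gives $\hat L^+>\hat L^-$.

In that channel, $1+Q=1+V/(E-2t\cos k)>1$, so the dual equation is uniformly hyperbolic. The uniform growth bound in F2, applied to the other channel, then shows that $\hat A$ is dominated.

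Fix a compact range $0<V_0\le V\le V_1$. By F2, $\Gamma$ is analytic with $\partial_E\Gamma>0$ on a neighborhood of $(E,\Delta)=(2t/b,0)$ that does not depend on $V$ in this range. It is even in $\Delta$, since reversing $\Delta$ amounts to conjugation by $\sigma_x$. Its unique zero in this neighborhood is therefore $2t/b+O(\Delta^2)$. At all other energies in a bounded range, uniform continuity preserves the sign of $\gamma-\beta$ for small $\Delta$.

Choose $V_0$ so small that $\Sigma$ stays a fixed distance below $2t/b$ when $V\le V_0$. The same continuity argument then makes $\Sigma$ entirely extended.

Choose $V_1$ so large that, for $V\ge V_1$, the set $\Sigma$ lies above $2t/b$ and is entirely localized by (A7). The constant in (A7) is uniform for $\Delta\le t/2$. This completes (a).

**Part (b).** Put $\eta=E/V-1$ and $\tau=1/V$. Rescale $f_n$ by $(J_+J_-/V)^n$ and $h_m$ by $(b/2)^m$. The recursions become

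$$f_{n+1}=J'[W_n^{-1}+(1+\eta)\sigma_x]f_n-\tau^2J_+J_-J'^2f_{n-1},$$

$$h_{m+1}=(1+Q_m)h_m-\tfrac{b^2}4h_{m-1}.$$

Their coefficients are analytic near $(\eta,\tau,b)=0$. At that point each transfer matrix is constant and has exactly one nonzero eigenvalue, equal to $2t$ and $2$ respectively. Both are therefore dominated nearby, with analytic largest exponents $\Lambda$ and $\hat\Lambda$.

The terms linear in $b$ or $\tau$ have zero phase average, so they do not contribute at first order. At $b=\tau=0$, the dominant eigenvalues are

$$t+\sqrt{t^2+J_+J_-(2\eta+\eta^2)}\qquad\text{and}\qquad1+\frac1{1+\eta}.$$

To first order, then,

$$\Lambda=\ln2t+\frac{t^2-\Delta^2}{2t^2}\,\eta,\qquad \hat\Lambda=\ln2-\frac\eta2 .$$

Undoing the rescaling gives $L_1=\Lambda+\ln(V/|J_+J_-|)$ and $\hat L_1=\hat\Lambda+\ln(2/b)$. We also have

$$2\gamma=\ln\frac{V^2}{|J_+J_-|}+\big\langle\ln[(1+\eta)^2-\tau^2|z|^2]\big\rangle,\qquad \beta=\ln\frac2b+O(b^2).$$

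Equation (5) now yields

$$\Gamma=\ln\frac{bV}{2t}+\Big(1+\frac{\Delta^2}{2t^2}\Big)\eta+\mathcal R(\eta,\tau,b),\tag{A9}$$

where $\mathcal R$ is analytic and vanishes, together with its gradient, at the origin.

By Eq. (1), $\eta=O(b+\tau)$ on $\Sigma$. So there is a $V_1$ such that, for $V\ge V_1$ and small $b$, the function $\Gamma$ increases strictly across the convex hull of $\Sigma$. Domination gives $L_1,\hat L_1>0$ there.

For $V\le V_1$, take $y=\beta-1$. When $b$ is small, $|W(x+iy)|\ge1/2$, so $F(y)$ is bounded independently of $b$. Since $\beta\to\infty$, (A5) shows that $\Sigma$ is entirely extended. There is thus a single edge for every $V$.

Solving (A9) with $V=2t/b+\nu$ gives Eq. (6), or equivalently

$$E_c-V=-\frac{2t^2\nu}{2t^2+\Delta^2}+O(b).$$

By Eq. (1), $\max\Sigma\ge V+2t$. Testing $D$ on sites where $v$ is nearly minimal gives

$$\min\Sigma\le\sqrt{\frac{V^2}{(1+b)^2}+J_+^2+J_-^2}=V-2t+O(b).$$

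The edge lies strictly between these two bounds, for small $b$, when $|\nu|<2t+\Delta^2/t$.

**Part (c).** Take $\theta=0$, which does not affect $\Sigma$. As $b\to1$, the potential stays bounded by $\kappa$ and converges pointwise to $\kappa\delta_{n0}$. By strong convergence, every nonnegative spectral point of this single-impurity chain is a limit of points of $\Sigma$.

The impurity spectrum contains the clean band between $2t$ and $2\Delta$. Outside the band, the bound-state condition is $\kappa|\langle E/P\rangle|=1$, that is,

$$\kappa^2E^2=(E^2-4t^2)(E^2-4\Delta^2).$$

This equation has one positive root below the band and one above it.

On a compact energy interval avoiding $2t$ and $2\Delta$, the clean transfer matrix has four distinct eigenvalues, of moduli $e^{\pm\gamma}$. In its eigenbasis, $\|A\|\le e^\gamma(1+C|v|)$. For $0\le y\le\beta/2$ and small $\beta$,

$$\langle|v(\cdot+iy)|\rangle\le\frac{\kappa(1-b)}{\sqrt{1-b^2\cosh^2y}}\le\kappa\beta,\qquad\text{so}\qquad L_1(y)\le\gamma+C\kappa\beta .$$

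First fix an interval in the interior of the band, where $\gamma=0$, and choose $\kappa<1/(4C)$. Then $F(\beta/2)<\beta/2$, so the spectrum in that interval is extended by (A5).

Near each of the two bound-state energies, $\gamma>0$. There (A4) gives

$$\Gamma\ge\gamma-(2+C'\kappa)\beta>0$$

for small $\beta$. This produces the required localized, extended and localized energies. ∎
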